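# Limits on intrinsic charm from real photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on the proton's intrinsic charm (IC) have come mainly from global fits, the tightest being $\langle x\rangle_{\rm IC}<0.1\%$ for an assumed shape. Here I show that $\langle x\rangle_{\rm IC}$ is also bounded by the charm photoproduction cross section, through an inequality valid for arbitrary light-front wave functions and interactions. When the wave function is rotationally invariant, the $x$ distribution controls the transverse momenta that enter. For IC of *any* shape confined to $x\ge0.2$, the region in which NNPDF finds a signal, SLAC data then give $\langle x\rangle_{\rm IC}<0.043\%$ with free final states. The limit stays below $0.1\%$ for final-state interaction energies up to about 360 MeV. Two further results treat small-$x$ tails and Hamiltonians that create charm locally. The limits concern Fock-state IC and rely on a stated interpolation of the photoproduction data.

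## 1 Introduction

Brodsky, Hoyer, Peterson and Sakai (BHPS) proposed in 1980 that the proton contains a nonperturbative $|uudc\bar c\rangle$ component [1]. Scalar five-quark models [2] and meson-baryon models [3] predict its shape, but its momentum fraction

$$
\langle x\rangle_{\rm IC}=\int_0^1dx\,x\,c^+(x),\qquad c^+\equiv c+\bar c, \tag{1}
$$

remains disputed.

The global analysis reviewed by Hobbs [4,5] found $\langle x\rangle_{\rm IC}<0.1\%$ at $5\sigma$ for a fixed model shape. This relaxes to $0.5\%$ at $4\sigma$ once a hadronic threshold factor is included [5]. The later CT18 FC analysis mildly prefers $0.5\%$ and allows $1.3\%$ [6]. With a free shape, NNPDF finds a peak at $x\simeq0.4$ and a distribution compatible with zero below $x\simeq0.2$. Its momentum fraction is $(0.62\pm0.28)\%$, or $(0.62\pm0.61)\%$ with theory errors [7].

In this paper I obtain limits without fitting parton distributions. An intrinsic pair carries an electric dipole moment and must therefore absorb real photons, whereas the measured charm photoproduction cross section at low energy is small.

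The tools are old. They are the dipole sum rules of nuclear physics [8] and their infinite-momentum versions [9,10], combined with an uncertainty-type inequality of the kind used in many-body theory [11]. Charm photoproduction sum rules have been used to constrain the gluon distribution [12], and near-threshold production has been linked to IC qualitatively [13]. To my knowledge, these data have not previously been turned into an upper limit on $\langle x\rangle_{\rm IC}$.

## 2 Photoabsorption by an intrinsic pair

### 2.1 The dipole spectrum

Let the proton satisfy $H\Psi=M^2\Psi$ with $H=H_0+V$. Here $H_0$ multiplies each Fock component by $s=\sum_i(k_{\perp i}^2+m_i^2)/x_i$. I write $\Psi=\Psi_0+\psi$, where $\Psi_0$ is charmless and $\psi$ contains one $c\bar c$ pair and any number of light partons. As usual, I neglect components with several pairs.

For the pair, define

$$
X=x_c+x_{\bar c},\qquad \mu=\frac{x_cx_{\bar c}}{X},\qquad
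\boldsymbol\kappa=\frac{x_{\bar c}\mathbf k_c-x_c\mathbf k_{\bar c}}{X}, \tag{2}
$$

where bold vectors are transverse. Then $s$ equals $\kappa^2/\mu$ plus terms independent of $\boldsymbol\kappa$. The separation of the pair is

$$
\mathbf r=\mathbf b_c-\mathbf b_{\bar c}=i\nabla_\kappa=i(\nabla_{k_c}-\nabla_{k_{\bar c}}).
$$

I take $\mathbf r\psi$ to be normalizable.

Let $\rho=|\psi|^2$, summed over discrete labels and averaged over the proton helicity. A bare $\int$ will denote the integral over internal phase space, summed over Fock sectors. Then

$$
P=\int\rho,\qquad \langle x\rangle_{\rm IC}=\int X\rho,\qquad
I_n\equiv\int_0^1\frac{dx}{x^n}\,c^+(x),\qquad I_1=\int\frac\rho\mu . \tag{3}
$$

For a photon with $q^+=0$ and $Q^2=\mathbf q^2$, the plus component of the charm current acts as $e_c(e^{i\mathbf q\cdot\mathbf b_c}-e^{i\mathbf q\cdot\mathbf b_{\bar c}})$ on $\psi$ and annihilates $\Psi_0$. Inserting eigenstates $|n\rangle$ of $H$ into $W^{++}=(P^+)^2F_2/(P\cdot q)$ gives

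$$
F_2^{\rm IC}=e_c^2(\omega+Q^2)\sum_n\delta(\omega-\omega_n)\,
\big|\langle n|e^{i\mathbf q\cdot\mathbf b_c}-e^{i\mathbf q\cdot\mathbf b_{\bar c}}|\psi\rangle\big|^2, \tag{4}
$$

where $\omega=W^2-M^2$ and $\omega_n=M_n^2-M^2$.

The real-photon cross section is the limit of $4\pi^2\alpha F_2/Q^2$ as $Q^2\to0$, with $\omega=2ME_\gamma$. Averaging over the direction of $\mathbf q$ gives

$$
\sigma_{\rm IC}=C\,\omega\,S(\omega),\qquad
S(\omega)=\sum_n\delta(\omega-\omega_n)\,|\langle n|\mathbf r\psi\rangle|^2, \tag{5}
$$

with $C=2\pi^2\alpha e_c^2=24.9\ \mu{\rm b\,GeV^2}$. The states $|n\rangle$ include all final-state interactions.

### 2.2 Experimental input

The lowest charm threshold is $\eta_cp$, at $W_{\rm th}=3.922$ GeV, or $\omega_0=14.5$ GeV$^2$. At $E_\gamma=20$ GeV the SLAC Hybrid Facility measured an open-charm cross section of $62\pm8^{+15}_{-10}$ nb [14]. Raising this by two standard deviations and adding a few nb for $J/\psi$ production [15] gives about 100 nb.

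I take as a ceiling the straight line that starts at threshold and passes through this point. At higher energy the line is generous: it gives $1.1\ \mu$b at 145 GeV, where about $0.6\ \mu$b per nucleon is measured [16].

**Assumption A.** The cross section $\sigma_{\rm IC}$ does not exceed this line:

$$
S(\omega)\le\bar S(\omega)=a\Big(1-\frac{\omega_0}{\omega}\Big)\theta(\omega-\omega_0),
\qquad a=1.75\times10^{-4}\ {\rm GeV^{-4}}. \tag{6}
$$

Three things go into Eq. (6).

1. IC adds incoherently to photon-gluon fusion, as it does in the fit of Ref. [5]. I subtract nothing for the latter process.
2. Photons absorbed on light quarks do not cancel $\sigma_{\rm IC}$, and $S$ has no strength below threshold. Both statements are exact in models symmetric under $c\leftrightarrow\bar c$. There $\mathbf r\psi$ is odd, while the charmless states and the light-quark current are even. In asymmetric models they are assumptions.
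3. The line interpolates between measurements. A search at 10.5 GeV found no threshold enhancement [17], but it was not sensitive enough to test the line.

All limits on $\langle x\rangle_{\rm IC}$ below are proportional to $a$.

## 3 Limits on the momentum fraction

### 3.1 Arbitrary wave functions

Consider the trial state $\mathbf T=\mathbf t\,\psi$ with $\mathbf t=x_c\mathbf k_c-x_{\bar c}\mathbf k_{\bar c}$. Since $\nabla_\kappa\cdot\mathbf t=2X$, an integration by parts gives

$$
{\rm Im}\,\langle\mathbf T|\mathbf r\psi\rangle=\frac12\int\mathbf t\cdot\nabla_\kappa\rho=-\langle x\rangle_{\rm IC}. \tag{7}
$$

The momentum fraction is therefore an overlap with the state that a real photon produces.

Now insert the states $|n\rangle$. By Eq. (6), only those with $\omega_n\ge\omega_0$ contribute. For any $z<\omega_0$, multiply and divide each term by $\omega_n-z$. The Cauchy–Schwarz inequality then yields

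$$
\langle x\rangle_{\rm IC}^2\le R\,\big\|(H-M^2-z)\mathbf T\big\|^2, \tag{8}
$$

$$
R=\int\frac{\bar S\,d\omega}{(\omega-z)^2}
=a\left[\frac{\omega_0}{z^2}\ln\frac{\omega_0}{\omega_0-z}-\frac1z\right]. \tag{9}
$$

I choose $z=10$ GeV$^2$, so that $R=1.22\times10^{-5}$ GeV$^{-6}$ and $s_z\equiv M^2+z=10.88$ GeV$^2$.

Let $v=\|V\mathbf T\|/\|\mathbf T\|$ measure the interaction in the trial state. The triangle inequality turns Eq. (8) into

$$
\langle x\rangle_{\rm IC}\le R\left(\sqrt{\mathcal A}+v\sqrt{\mathcal B}\right)^2,\qquad
\mathcal A=\frac{\int(s-s_z)^2t^2\rho}{\int X\rho},\qquad
\mathcal B=\frac{\int t^2\rho}{\int X\rho}. \tag{10}
$$

The right-hand side does not depend on the normalization of $\psi$. Nothing has been assumed about spins, vertex functions or the number of constituents. Free final states correspond to $v=0$.

### 3.2 Valence-like charm of arbitrary shape

The quantities $\mathcal A$ and $\mathcal B$ involve transverse momenta and invariant masses, which global fits do not measure. Rotational invariance relates them to the $x$ distribution, an idea familiar from the covariant parton model [18].

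Define rest-frame momenta $\vec k_i$ and on-shell energies $E_i$ by $x_i=(E_i+k_{iz})/\sqrt s$. Then $\sum_i\vec k_i=0$ and $\sum_iE_i=\sqrt s$.

**Assumption B.** The spin-averaged probability distribution is invariant under a common rotation of the $\vec k_i$. The constituent masses add up to at least $W_{\rm th}$, and the charm mass satisfies $m\le1.5$ GeV.

The invariance holds for Pumplin's five-quark models with any vertex function $F(s)$ [2]. It also holds for light-front constituent models in which the spin operator is the free one [19].

Fix $s$, and fix the momentum $k=|\vec k|$ and energy $E$ of either charmed quark. Its polar angle $\theta$ is then isotropically distributed, with $x=(E+k\cos\theta)/\sqrt s$ and $k_\perp=k\sin\theta$. The angular averages are

$$
\overline{x}=\frac{E}{\sqrt s},\qquad
2\,\overline{x^2k_\perp^2}=\overline{x}\;\frac{4k^2E}{3\sqrt s}\left(1+\frac{k^2}{5E^2}\right). \tag{11}
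$$

Suppose now that $c^+$ vanishes for $x<x_0$. All angles occur, so $E-k\ge x_0\sqrt s$. Writing $s_0=m^2/x_0^2$ and using $E+k=m^2/(E-k)$, one finds

$$
s\le s_0,\qquad k\le\frac{x_0(s_0-s)}{2\sqrt s},\qquad E\le\frac{x_0(s_0+s)}{2\sqrt s}. \tag{12}
$$

The factor multiplying $\overline x$ in Eq. (11) increases with $k$. It is therefore at most

$$
\tau(s)=\frac{x_0^3(s_0-s)^2(s_0+s)}{6s^2}\left[1+\frac15\Big(\frac{s_0-s}{s_0+s}\Big)^2\right]. \tag{13}
$$

Since $t^2\le2x_c^2\mathbf k_c^2+2x_{\bar c}^2\mathbf k_{\bar c}^2$, it follows that $\int w\,t^2\rho\le\int w\,\tau X\rho$ for every $w(s)\ge0$. Hence

$$
\mathcal B\le\max\tau,\qquad \mathcal A\le\max\,(s-s_z)^2\tau, \tag{14}
$$

where the maxima are taken over $W_{\rm th}^2\le s\le s_0$.

Take $x_0=0.2$. Because $\tau$ increases with $m$, it suffices to set $m=1.5$ GeV, which gives $s_0=56.25$ GeV$^2$.

- The function $\tau$ decreases with $s$, so $\mathcal B\le\tau(W_{\rm th}^2)<0.72$ GeV$^2$.
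- The function $(s-s_z)^2\tau$ is log-concave. It equals 34.75, 34.86 and 34.69 GeV$^6$ at $s=25$, 26 and 27 GeV$^2$, so $\mathcal A<35$ GeV$^6$.

Equation (10) now gives the main result. Under Assumptions A and B, every IC distribution confined to $x\ge0.2$ obeys

$$
\boxed{\ \langle x\rangle_{\rm IC}<0.043\%\times\left(1+\frac{v}{6.9\ {\rm GeV^2}}\right)^2\ } \tag{15}
$$

For free final states, this is less than half the limit of Refs. [4,5] and about one fourteenth of the NNPDF central value.

The limit stays below $0.1\%$ for $v\le3.6$ GeV$^2$. That corresponds to an interaction energy $v/(2\sqrt s)$ of about 360 MeV at $\sqrt s=5$ GeV. Reaching $0.62\%$ would require $v>19$ GeV$^2$, an interaction energy near 2 GeV.

Two variations show how the result depends on the data.

- Raising the SLAC point by five standard deviations instead of two changes $0.043\%$ to $0.065\%$.
- Allowing the full 100 nb all the way down to the $\bar D\Lambda_c$ threshold gives $R=2.9\times10^{-5}$ GeV$^{-6}$ and changes it to $0.10\%$.

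### 3.3 Shapes with a small-$x$ tail

For free final states, the restriction on the support can be removed. In that case

$$
\int d\omega\,w(\omega)S(\omega)=\int w(s-M^2)\,|\nabla_\kappa\psi|^2
$$

for any weight $w$.

Put $g=(N+M^2-s)_+$ and $\mathbf u=\boldsymbol\kappa/\mu=\mathbf k_c/x_c-\mathbf k_{\bar c}/x_{\bar c}$. Since $\nabla_\kappa s=2\mathbf u$,

$$
\tfrac12\nabla_\kappa\cdot(g\mathbf u)\ge\frac{N+M^2-s}{\mu}-u^2 .
$$

Equality holds where $g>0$. Elsewhere the left side vanishes and the right side is nonpositive. Multiplying by $\rho$, integrating by parts and applying Cauchy–Schwarz gives

$$
(N+M^2)I_1-\int\Big(\frac s\mu+u^2\Big)\rho\le\Big(\int u^2\rho\Big)^{1/2}\big[aJ(N)\big]^{1/2}, \tag{16}
$$

where, for $N>\omega_0$,

$$
J(N)=\frac1a\int d\omega\,(N-\omega)_+^2\,\bar S
=\frac{(N-\omega_0)^3}{3}-\omega_0\left[N^2\ln\frac N{\omega_0}-\frac{(N-\omega_0)(3N-\omega_0)}2\right]. \tag{17}
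$$

It remains to bound the two wave-function integrals in Eq. (16). I use $1/\mu=\sum_i1/x_i$ and $u^2\le\sum_i2k_{\perp i}^2/x_i^2$, with $i=c,\bar c$.

Write $k=m\sinh\eta$. At fixed $s$ and $\eta$, Assumption B makes $x$ uniform between $x_\pm=(m/\sqrt s)e^{\pm\eta}$, with $k_\perp^2=s(x-x_-)(x_+-x)$. With the additional weight $1/x$, it is $\ln x$ that is uniform. Denoting this weighted average by $\langle\cdot\rangle_\eta$, and setting $y=1/x$, one has

$$
\langle y\rangle_\eta=\frac{\sqrt s}{m}\frac{\sinh\eta}{\eta},\qquad
\langle y^2\rangle_\eta=\frac{s}{m^2}\frac{\sinh2\eta}{2\eta},
$$

$$
d\equiv\Big\langle\frac{2k_\perp^2}{x}\Big\rangle_\eta=4m\sqrt s\Big(\cosh\eta-\frac{\sinh\eta}{\eta}\Big). \tag{18}
$$

These imply

$$
s+d\le m^2\langle y^2\rangle_\eta,\qquad
d\le\frac{4m^3}{W_{\rm th}}\Big(\langle y^2\rangle_\eta-\langle y\rangle_\eta^2\Big). \tag{19}
$$

For the first inequality, use $2m\le\sqrt s$ and compare the coefficients of $\eta^{2j}/(2j+1)!$, which satisfy $4j\le4^j$. For the second, the variance equals $(\sqrt s\,d/4m^3)\sinh\eta/\eta$, and $\sinh\eta\ge\eta$.

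Now average Eq. (19) over $s$, $\eta$ and $i$. A mean of conditional variances cannot exceed the total variance, so

$$
\int\Big(\frac s\mu+u^2\Big)\rho\le m^2I_3,\qquad \int u^2\rho\le UI_1,\qquad
U\equiv\frac{4m^3}{W_{\rm th}}\left(\frac{I_3}{I_1}-\frac{I_2^2}{I_1^2}\right).
$$

With $\mathcal E=m^2I_3/I_1-M^2$, Eq. (16) becomes

$$
I_1\le\frac{a\,U\,J(N)}{(N-\mathcal E)^2}\qquad\text{for every }N>\mathcal E . \tag{20}
$$

Both $U$ and $\mathcal E$ depend only on the shape of $c^+$. The shape therefore bounds its own normalization.

As an example, take $xc^+\propto[x^2(1-x)^3]^n$. This peaks at $x=0.4$ and extends over the whole interval $0<x<1$. Its moments are

$$
\frac{I_2}{I_1}=\frac{5n-1}{2n-2},\qquad
\frac{I_3}{I_2}=\frac{5n-2}{2n-3},\qquad
\frac{\langle x\rangle_{\rm IC}}{I_1}=\frac{2(2n-1)}{5(5n+1)} .
$$

For $m=1.5$ GeV, Eq. (20) gives the following limits.

| $n$ | $\mathcal E$ (GeV$^2$) | $U$ (GeV$^2$) | $N$ (GeV$^2$) | Limit on $\langle x\rangle_{\rm IC}$ |
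|---|---|---|---|---|
| 5 | 21.30 | 2.95 | 29 | 0.023% |
| 4 | 24.77 | 4.72 | 37 | 0.070% |
| 3 | 33.25 | 10.04 | 56 | 0.37% |

The limit weakens quickly as the tail grows. For the BHPS shape, $I_3$ diverges and Eq. (20) gives no constraint.

## 4 Broad shapes and local dynamics

Broad shapes can be constrained if Assumption B is replaced by locality. The interaction may then be arbitrarily strong.

Let $f$ be one of $r_1$, $r_2$ or $|\mathbf r|$, acting as zero on charmless states. I call $V$ local if $[f,[V,f]]=0$ for these three functions. This covers:

- potentials that depend on transverse positions;
- pointlike emission vertices that are at most linear in transverse momenta;
- pair-creation vertices proportional to $\delta^2(\mathbf r)$ or its first derivative.

It excludes form factors in $\boldsymbol\kappa$. I take $H$ to be an effective Hamiltonian whose charm content is the IC, with $I_1$ finite. In full QCD the radiative sea makes $I_1$ diverge.

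Only the term $\kappa^2/\mu$ in $H$ contributes to the double commutator. Since $|\nabla_rf|=1$ in all three cases,

$$
\langle f\psi|H-M^2|f\psi\rangle=\tfrac12\langle\Psi|[f,[H,f]]|\Psi\rangle=I_1 . \tag{21}
$$

Define the rms size $r_0$ of the pair by $Pr_0^2=\|\mathbf r\psi\|^2$.

First take $f=|\mathbf r|$, as in Agmon's decay estimates [20]. Assume that states containing the pair have $\langle H\rangle\ge W_{\rm th}^2$, which neglects any $\eta_cp$ binding. Equation (21) then gives

$$
r_0^2\le\frac{I_1}{P\,\omega_0}. \tag{22}
$$

No photoproduction data enter here.

The BHPS density is proportional to $\mu^2(1-X)^2dx_c\,dx_{\bar c}$, so $I_1=10P$ and $\langle x\rangle_{\rm IC}=4P/7$. For this shape Eq. (22) gives $r_0\le0.164$ fm. By the uncertainty relation, the rms transverse momentum of the charm quark is at least $1/r_0\ge1.2$ GeV. A local Hamiltonian thus supports no softer IC of this shape, whatever its normalization. This turns the usual estimate $r_0\sim1/m$ [13] into an inequality.

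Next take $f=r_1,r_2$. Equation (21) becomes the light-front Thomas–Reiche–Kuhn sum rule $\int\omega S\,d\omega=2I_1$, whose right side is the $1/x$ moment of Ref. [10]. Also $\int S\,d\omega=Pr_0^2$. Assumption A therefore implies, for $N>\omega_0$,

$$
NPr_0^2-2I_1\le\int d\omega\,(N-\omega)_+\bar S
=a\left[\frac{N^2-\omega_0^2}{2}-N\omega_0\ln\frac N{\omega_0}\right].
$$

Choosing $N=\omega_0(1+\zeta)$ with $\zeta=(2/\omega_0)\sqrt{I_1/a}$ gives

$$
\frac{\omega_0r_0^2P}{2I_1}\le\frac{2[\zeta-\ln(1+\zeta)]}{\zeta^2}. \tag{23}
$$

The right side decreases with $\zeta$, so this is an upper limit on $I_1$ at given size and shape. No better limit follows from the two sum rules and Eq. (6), because $S=\bar S\,\theta(N-\omega)$ saturates it.

For the BHPS shape, Eq. (23) gives $\langle x\rangle_{\rm IC}<0.14\%$ at the largest allowed size, and $\langle x\rangle_{\rm IC}<0.28\%$ at $r_0=0.15$ fm. The CT18 FC best fit of $0.5\%$ requires $r_0<0.138$ fm, and hence an rms transverse momentum above 1.4 GeV.

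## 5 Conclusion and outlook

I have shown that real-photon data bound the normalization of Fock-state intrinsic charm. Under Assumptions A and B, and for final-state interactions of ordinary hadronic strength, Eq. (15) improves on the $0.1\%$ limit of Refs. [4,5] for every distribution confined to $x\ge0.2$. It needs no parametrization, higher-twist model or $\chi^2$ tolerance.

Under the same conditions, the NNPDF peak cannot stand alone at its central normalization. It would need an intrinsic continuation to smaller $x$, where the present uncertainties are large.

These results do not supersede the global fits in every case. For broad shapes with hard transverse momenta, the limits are weaker than $0.1\%$. The two-step meson-baryon models of Ref. [3] need not satisfy Assumption B, and should be tested with Eq. (10) directly. Section 4 indicates that large IC with local dynamics must be compact, which is the regime addressed by the heavy-quark expansion [21].

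About 60% of the integral $R$ comes from photon energies below 20 GeV. A measurement of the total charm cross section in that range, part of which is already accessible at Jefferson Lab, would replace the low-energy interpolation in Eq. (6) with data.
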